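\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{{\cal W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf On the Yamabe problem for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the analog of Aubin's theorem for the conformally invariant Sobolev inequality for $1$-forms. On a closed oriented manifold of dimension $n \ge 4$ that is not locally conformally flat, the best constant is strictly smaller than that of the round sphere and is attained. On a four-manifold with $b_2 = 0$, the same is true of every conformal class other than the round one. On these four-manifolds we deduce that Jammes' bound for the first conformal eigenvalue of the Hodge Laplacian is strict and that an extremal generalized metric exists. The proofs need neither a formula for the extremals on the sphere nor their regularity. We show instead that the stress tensor of an extremal couples to every nonzero Weyl tensor, and in the conformally flat case we prove a nonlinear positive mass inequality.
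\end{abstract}

\section{Introduction and main results}

The nonlinear Maxwell operator
\[
\alpha \mapsto d^\ast \big(|d\alpha|^{q-2}\, d\alpha\big)
\]
on differential forms occurs in nonlinear Hodge theory \cite{ISS}, in models of nonlinear optics \cite{MS}, and in the study of zero modes of the Dirac operator \cite{FL}. Let $(M,g)$ be a smooth closed connected oriented Riemannian manifold of dimension $n \ge 4$, let $1 \le k \le n - 2$, and set
\[
p = \frac{n}{k}, \qquad q = \frac{n}{k + 1}.
\]
We look for nontrivial weak solutions of the critical problem
\begin{equation} \label{1}
d^\ast \big(|d\alpha|^{q-2}\, d\alpha\big) = |\alpha|^{p-2}\, \alpha \quad \text{on } M,
\end{equation}
where $\alpha$ is a $k$-form in $L^p$ with $d\alpha \in L^q$. For $n = 4$ and $k = 1$ this is the cubic Maxwell equation $d^\ast d\alpha = |\alpha|^2 \alpha$. The associated Sobolev constant is
\begin{equation} \label{2}
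S_k(M,g) = \inf_{d\alpha \ne 0}\, \frac{\norm[q]{d\alpha}}{\inf_\gamma \norm[p]{\alpha - \gamma}},
\end{equation}
where $\gamma$ runs over the closed $k$-forms in $L^p$. It is positive by Gol'dshtein and Troyanov \cite{GT}. Since the $L^{n/r}$-norm of an $r$-form is conformally invariant, it depends only on the conformal class of $g$.

As in the Yamabe problem, there are two basic questions: is the infimum attained, and is it smaller than the constant $S_k(\Sp^n)$ of the round sphere? For the Yamabe constant they were answered by Aubin \cite{Au} and Schoen \cite{Sch}, using test functions built from the explicit extremals on the sphere. For forms, Frank and Loss \cite{FL} proved that the constant is attained on $\R^3$ when $k = 1$, and indicated that their method extends to $\R^n$. The candidate extremals that they proposed turned out not to be optimal (see Wang and Zhang \cite{WZ1} and Bieganowski and Mederski \cite{BM}). When $n \equiv 3 \pmod 4$ there is a related quotient with the helicity $\int \alpha \wedge d\alpha$ in the denominator, which was studied for $n = 3$ by Enciso et al.\ \cite{EGP}. Wang and Zhang found its sharp constant and explicit extremals on the sphere \cite{WZ2} and took up the corresponding Yamabe problem \cite{WZ3}. This is the work closest to ours. For the quotient \eqref{2} we have no explicit extremal to work with, and this is the main obstacle.

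The first question reduces to the second, as follows.

\begin{proposition} \label{Proposition 1}
We have $S_k(M,g) \le S_k(\Sp^n)$. The infimum in \eqref{2} is attained on $\Sp^n$, and on $(M,g)$ whenever the inequality is strict. If it is attained, then problem \eqref{1} has a nontrivial solution.
\end{proposition}

We begin with the counterpart of Aubin's theorem.

\begin{theorem} \label{Theorem 2}
Let $n \ge 4$, and let $k = 1$, $k = n - 2$, or $(n,k) = (5,2)$. If $(M,g)$ is not locally conformally flat, then
\begin{equation} \label{3}
S_k(M,g) < S_k(\Sp^n).
\end{equation}
Hence $S_k(M,g)$ is attained and problem \eqref{1} has a nontrivial solution.
\end{theorem}

This covers all degrees $k$ when $n = 4$ or $5$. By Kuiper \cite{Ku}, a closed simply connected locally conformally flat manifold is conformal to the round sphere, so both questions are settled in the simply connected case.

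\begin{corollary}
Let $n$ and $k$ be as in Theorem \ref{Theorem 2} and let $M$ be simply connected. Then $S_k(M,g)$ is attained for every $g$, and it equals $S_k(\Sp^n)$ if and only if $(M,g)$ is conformal to $\Sp^n$.
\end{corollary}

In dimension four we can also treat conformally flat metrics when the second Betti number vanishes.

\begin{theorem} \label{Theorem 3}
Let $n = 4$, $k = 1$, and $b_2(M) = 0$. If $(M,g)$ is not conformal to $\Sp^4$, then \eqref{3} holds.
\end{theorem}

These results have a spectral interpretation. Let $n = 4$, denote by $\lambda_1(g)$ the first eigenvalue of the Hodge Laplacian on coexact $1$-forms, and set
\[
\Lambda(M,g) = \inf_{f \in C^\infty(M),\; f > 0}\, \lambda_1(fg)\, \Vol(M,fg)^{1/2}.
\]
Jammes \cite{J1} (see also \cite{J2}) proved that $0 < \Lambda(M,g) \le \Lambda(\Sp^4)$, and that no smooth metric attains $\Lambda(M,g)$ when the Euler characteristic of $M$ is nonzero. So extremal metrics must be allowed to degenerate. A generalized metric is $fg$ with $f \in L^2(M) \setminus \set{0}$ and $f \ge 0$. For such a metric we put $\Vol(M,fg) = \norm[2]{f}^2$ and
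\begin{equation} \label{4}
\lambda_1(fg) = \inf_{d\alpha \ne 0}\, \frac{\norm[2]{d\alpha}^2}{\inf_\gamma \int_M f\, |\alpha - \gamma|^2\, dv_g},
\end{equation}
where $\alpha$ and $\gamma$ are as in \eqref{2} with $k = 1$, and a quotient with zero denominator is $+ \infty$. For smooth $f > 0$ this is the usual variational formula for $\lambda_1(fg)$.

\begin{theorem} \label{Theorem 4}
Let $n = 4$, and assume that $(M,g)$ is not locally conformally flat or that $b_2(M) = 0$. Then $\Lambda(M,g) < \Lambda(\Sp^4)$ unless $(M,g)$ is conformal to $\Sp^4$. Moreover, $\lambda_1(fg) \Vol(M,fg)^{1/2}$ has a minimum over generalized metrics, and the minimum is $\Lambda(M,g)$.
\end{theorem}

The hypothesis holds for every metric if $M$ has finite fundamental group or nonzero signature.

\begin{remark}
We do not decide whether \eqref{3} holds for locally conformally flat manifolds with $n = 4$ and $b_2 > 0$, or with $n \ge 5$ and nontrivial fundamental group. For $n \ge 6$ and $2 \le k \le n - 3$ we obtain only the conditional statement in Remark \ref{Remark 1}. We also make no claim about the regularity of extremals.
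\end{remark}

To prove Theorem \ref{Theorem 2} we take an arbitrary extremal on $\Sp^n = \R^n \cup \set{\infty}$, send a point $y_0$ to infinity, and concentrate the result at a point of $M$. The first correction to the quotient is linear in the Weyl tensor, and its coefficient is a moment of the stress tensor of the extremal. A coupling of this kind appears for nonradial scalar bubbles in Premoselli and Robert \cite{PR}. We cannot compute the moment, but we are free to choose $y_0$, and the next theorem shows that a good choice exists.

Let $\W$ be the space of algebraic Weyl tensors on $\R^n$, that is, trace-free tensors $W_{iljm}$ with the symmetries of a curvature tensor. The group $O(n)$ acts irreducibly and nontrivially on $\W$ for $n \ge 4$ (see Besse \cite[Theorem 1.114]{Be}). Summing over repeated indices, define the symmetric matrix
\[
Q^W_{ij}(y) = W_{iljm}\, y_l\, y_m,
\]
and note that $Q^W(y)\, y = 0$.

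\begin{theorem} \label{Theorem 5}
Let $n \ge 4$ and let $T \in L^1(\R^n)$ be a nonzero field of symmetric trace-free matrices with zero distributional divergence. Then there is a set of positive measure of points $y_0 \in \R^n$ with the following property. The integrals
\[
\Psi_W(y_0) = \int_{\R^n} \frac{\ip{T(y)}{Q^W(y - y_0)}}{|y - y_0|^4}\, dy, \quad W \in \W,
\]
converge absolutely, and the $O(n)$-orbit of every nonzero element of $\W$ contains a tensor $W$ with $\Psi_W(y_0) > 0$.
\end{theorem}

For Theorem \ref{Theorem 3} we insert a small copy of $M$ into the sphere at a Lebesgue point of the extremal. The resulting change in the quotient plays the role of the mass in Schoen's argument, and its sign will come from Hadamard's determinant inequality.

\section{Preliminaries}

This section contains a dual formulation of \eqref{2}, the proofs of Proposition \ref{Proposition 1} and Theorem \ref{Theorem 5}, and a cut-off lemma.

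For $2 \le r \le n - 1$, let $E^r$ be the closure in $L^{n/r}$ of the smooth exact $r$-forms on $M$. We use two consequences of the Hodge decomposition in Lebesgue spaces (Scott \cite{Sc}). First, there is a bounded linear map
\[
P : E^r \to W^{1,n/r} \hookrightarrow L^{n/(r-1)}
\]
with $dP\omega = \omega$. Second, $E^r$ contains every $r$-form in $L^{n/r}$ that has a primitive in $L^{n/(r-1)}$.

Let $s = n/(n - k)$, so that
\begin{equation} \label{5}
\frac{1}{p} + \frac{1}{s} = 1, \qquad \frac{1}{q} + \frac{1}{s} = 1 + \frac{1}{n}.
\end{equation}
By a pair we mean an element $(B,C)$ of $E^{k+1} \times E^{n-k} \subset L^q \times L^s$. Under the wedge pairing, the closed $k$-forms in $L^p$ and the space $E^{n-k}$ are annihilators of each other. Therefore
\[
L(B,C) = \int_M \alpha \wedge C, \qquad \alpha \in L^p, \quad d\alpha = B,
\]
is a well-defined bounded bilinear form. It does not involve the metric. The Hahn-Banach theorem gives $\inf_\gamma \norm[p]{\alpha - \gamma} = \sup_C L(d\alpha,C)/\norm[s]{C}$, and hence
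\begin{equation} \label{6}
K := \frac{1}{S_k(M,g)} = \sup_{B,\, C \ne 0}\, \frac{L(B,C)}{\norm[q]{B} \norm[s]{C}}.
\end{equation}
We write $K_0$ for the value of $K$ on $\Sp^n$. A pair is called extremal if $\norm[q]{B} = \norm[s]{C} = 1$ and $L(B,C) = K$. A change of orientation is compensated by changing the sign of $C$, which we do without further mention. With this convention, all conformal maps of $\Sp^n$ preserve the set of extremal pairs. Norms on $\Sp^n$ may be computed in the Euclidean metric of a stereographic chart.

The following proof adapts the concentration-compactness argument of Lions \cite{Li} to the bilinear problem \eqref{6}.

\begin{proof}[Proof of Proposition \ref{Proposition 1}]
Since $q, s < n$, smooth forms on $\Sp^n$ can be cut off near $\infty$ with an arbitrarily small change of their differentials in $L^q$ or $L^s$. So $K_0$ is the supremum over pairs with smooth primitives of compact support in $\R^n$. Shrinking such a pair by dilations and placing it in a normal chart of $M$ gives $K \ge K_0$. Conversely, comparison with the Euclidean metric in normal charts shows that, for each $\eps > 0$,
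\begin{equation} \label{7}
|L(d\alpha,d\beta)| \le (K_0 + \eps) \norm[q]{d\alpha} \norm[s]{d\beta}
\end{equation}
whenever $\alpha \in W^{1,q}$ and $\beta \in W^{1,s}$ are supported in a sufficiently small ball of $M$.

Let $\norm[q]{B_j} = \norm[s]{C_j} = 1$ and $L(B_j,C_j) \to K$. After passing to a subsequence, $(B_j,C_j)$ converges weakly to a pair $(B,C)$, and $|B_j|^q$ and $|C_j|^s$ converge weakly to probability measures $\mu$ and $\nu$. Set $\alpha_j = P(B_j - B)$ and $\beta_j = P(C_j - C)$. Then $\alpha_j$ is bounded in $L^p$, and by the Rellich theorem $\alpha_j \to 0$ in $L^q$ and $\beta_j \to 0$ in $L^s$. We may also assume that
\[
|d\alpha_j|^q \rightharpoonup \widetilde{\mu}, \qquad |d\beta_j|^s \rightharpoonup \widetilde{\nu}, \qquad \alpha_j \wedge d\beta_j \rightharpoonup \sigma
\]
as measures. By bilinearity,
\begin{equation} \label{8}
K = L(B,C) + \sigma(M).
\end{equation}

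Apply \eqref{7} to $\varphi \alpha_j$ and $\varphi \beta_j$, where $\varphi$ is a smooth function with small support. The terms containing $d\varphi$ tend to zero, so
\[
\left|\int_M \varphi^2\, d\sigma\right| \le (K_0 + \eps) \left(\int_M |\varphi|^q\, d\widetilde{\mu}\right)^{1/q} \left(\int_M |\varphi|^s\, d\widetilde{\nu}\right)^{1/s}.
\]
By approximation, $|\sigma(F)| \le (K_0 + \eps)\, \widetilde{\mu}(F)^{1/q}\, \widetilde{\nu}(F)^{1/s}$ for Borel sets $F$ of small diameter. Let $Z = \set{x_1,x_2,\dots}$ be the set of atoms of $\widetilde{\mu} + \widetilde{\nu}$. Partition $M \setminus Z$ into small sets of $(\widetilde{\mu} + \widetilde{\nu})$-measure at most $\delta$. By \eqref{5} we get $|\sigma(M \setminus Z)| = O(\delta^{1/n})$, so $\sigma(M \setminus Z) = 0$.

Since $\big|\norm[q]{\varphi B_j} - \norm[q]{\varphi\, d\alpha_j}\big| \le \norm[q]{\varphi B}$, the measures $\mu$ and $\widetilde{\mu}$ give the same mass $a_i$ to $x_i$. Likewise, $\nu$ and $\widetilde{\nu}$ give it the same mass $b_i$. Put $a_0 = \norm[q]{B}^q$ and $b_0 = \norm[s]{C}^s$. Weak lower semicontinuity gives $\mu \ge |B|^q$ and $\nu \ge |C|^s$, so $\sum_{i \ge 0} a_i \le 1$ and $\sum_{i \ge 0} b_i \le 1$. With $t_i = a_i^{1/q}\, b_i^{1/s}$, we obtain from \eqref{8}, \eqref{5}, and the H\"{o}lder inequality
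\[
K \le L(B,C) + K_0 \sum_{i \ge 1} t_i \le K t_0 + K_0 \sum_{i \ge 1} t_i, \qquad \sum_{i \ge 0} t_i^{n/(n+1)} \le 1.
\]
As $K_0 \le K$, one of the $t_i$ equals $1$ and the others vanish. If $t_0 = 1$, then $(B,C)$ is extremal. Otherwise $K = K_0$ and $\mu$ is a Dirac mass. On $\Sp^n$ we can apply conformal maps beforehand so that each measure $|B_j|^q\, dv$ has its center of mass at the origin of $\R^{n+1}$ (Hersch \cite{He}, Li and Yau \cite{LY}), and then $\mu$ is not a Dirac mass. Thus an extremal pair exists on $\Sp^n$ and whenever $K > K_0$.

By the duality above, an extremal pair exists if and only if \eqref{2} is attained. Given an extremal pair, let $\alpha$ be the primitive of $B$ of least $L^p$-norm. Then $\norm[p]{\alpha} = K = \int_M \alpha \wedge C$, so equality in the H\"{o}lder inequality gives $C = K^{1-p}\, |\alpha|^{p-2} \ast \alpha$. Varying $B$ in \eqref{6} gives
\[
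\int_M \eta \wedge C = K \int_M |B|^{q-2} \ip{B}{d\eta} dv_g
\]
for all smooth $k$-forms $\eta$. Hence $K^p\, d^\ast(|d\alpha|^{q-2}\, d\alpha) = |\alpha|^{p-2}\, \alpha$. Since $p \ne q$, a positive multiple of $\alpha$ solves \eqref{1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 5}]
Since $|y|^{-2} \in L^1 + L^\infty$, the function $|T| \ast |y|^{-2}$ is finite a.e. Where it is finite, $W \mapsto \Psi_W(y_0)$ is a well-defined linear functional on $\W$. If this functional is nonzero, then $y_0$ has the required property. Indeed, by irreducibility a nonzero orbit spans $\W$ and has Haar average zero, so the functional takes both signs on it.

It remains to rule out that $\Psi_W = 0$ a.e.\ for all $W$. Suppose this is the case. We have $\Psi_W = T_{ij} \ast h_{ij}$, where, because $W$ is trace-free,
\[
h_{ij}(y) = \frac{Q^W_{ij}(y)}{|y|^4} = - \frac{1}{2}\, W_{iljm}\, \partial_l\, \partial_m \log |y|.
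\]
Away from the origin, the Fourier transform of $\log |y|$ is a nonzero multiple of $|\xi|^{-n}$. So there $\widehat{h}$ is a nonzero multiple of $|\xi|^{-n}\, Q^W(\xi)$. If $\widehat{\varphi} \in C^\infty_0(\R^n \setminus \set{0})$, then $h \ast \varphi$ is a Schwartz function, and $T_{ij} \ast (h_{ij} \ast \varphi) = 0$ by Fubini's theorem. Since $\widehat{T}$ is continuous, it follows that
\begin{equation} \label{9}
\widehat{T}_{ij}(\xi)\, Q^W_{ij}(\xi) = 0 \quad \forall \xi \ne 0,\, W \in \W.
\end{equation}

Fix $\xi \ne 0$, let $v = \xi/|\xi|$, and let $A$ be the real or the imaginary part of $\widehat{T}(\xi)$. By the hypotheses, $A$ is symmetric, $\tr A = 0$, and $Av = 0$. Set $H = (n - 2)\, v \otimes v - I$ and
\[
W_{iljm} = A_{ij}\, H_{lm} + A_{lm}\, H_{ij} - A_{im}\, H_{lj} - A_{lj}\, H_{im}.
\]
This Kulkarni-Nomizu product has the symmetries of a curvature tensor. Its contraction in $l$ and $m$ is $(\tr H)\, A - AH - HA = - 2A + 2A = 0$, so $W \in \W$. Moreover, $Q^W(v) = (n - 3)\, A$. Hence \eqref{9} gives $(n - 3)\, |A|^2 = 0$. So $\widehat{T} = 0$, a contradiction.
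\end{proof}

Let $D_\rho = \set{y \in \R^n : |y| < \rho}$. For a constant $r$-form $\omega$ on $\R^n$, let $\pi_\omega = \frac{1}{r}\, \iota_y\, \omega$, so that $d\pi_\omega = \omega$. In the next lemma $\lesssim$ denotes inequality up to a factor that depends only on $n$.

\begin{lemma} \label{Lemma 1}
Let $(B,C)$ be a pair on $\Sp^n$, let $b$ and $c$ be constant forms of degrees $k + 1$ and $n - k$, and let $\rho > 0$. Then there is a pair $(\widetilde{B},\widetilde{C})$ that agrees with $(B,C)$ outside $D_{2 \rho}$, has primitives in $L^p$ and $L^{n/(n-k-1)}$ equal to $\pi_b$ and $\pi_c$ on $D_{\rho/2}$, and satisfies
\begin{gather*}
\big\|\widetilde{B} - B\big\|_q \lesssim \norm[q]{B - b}, \qquad \big\|\widetilde{C} - C\big\|_s \lesssim \norm[s]{C - c},\\[5pt]
\big|L(\widetilde{B},\widetilde{C}) - L(B,C)\big| \lesssim \big(\norm[q]{B} + \norm[q]{b}\big) \big(\norm[s]{C} + \norm[s]{c}\big),
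\end{gather*}
where all norms are taken over $D_{2 \rho}$.
\end{lemma}

\begin{proof}
By Iwaniec and Lutoborski \cite{IL}, a closed form of positive degree in $L^t$ on a ball, $1 < t < \infty$, has a primitive whose $W^{1,t}$-norm is bounded by a constant times the $L^t$-norm of the form. So on $D_{2 \rho}$ we have $B - b = d\alpha'$ and $C - c = d\beta'$ with $\alpha' \in W^{1,q}$ and $\beta' \in W^{1,s}$. By the Sobolev imbedding and scaling, we may assume that
\[
\norm[p]{\alpha'} \lesssim \norm[q]{B - b}, \qquad \norm[n/(n-k-1)]{\beta'} \lesssim \norm[s]{C - c}.
\]
Take $\zeta \in C^\infty_0(D_{2 \rho},[0,1])$ with $\zeta = 1$ on $D_\rho$ and $\norm[n]{d\zeta} \lesssim 1$. Set $\widetilde{B} = B - d(\zeta \alpha')$ and $\widetilde{C} = C - d(\zeta \beta')$. Then
\[
L(B,C) - L(\widetilde{B},\widetilde{C}) = \int \zeta \alpha' \wedge C \pm \int \widetilde{B} \wedge \zeta \beta',
\]
and all three estimates follow from the H\"{o}lder inequality.

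The form $P\widetilde{B} - \pi_b$ is closed on $D_\rho$ and has degree $k \ge 1$, so it equals $d\gamma$ there for some $\gamma \in W^{1,p}$. Then $P\widetilde{B} - d(\zeta(2\, \cdot)\, \gamma)$ is the required primitive of $\widetilde{B}$. The same argument applies to $\widetilde{C}$ since $n - k - 1 \ge 1$.
\end{proof}

\section{Proof of Theorem \ref{Theorem 2}}

For $\omega \in \Lambda^r \R^n$, let $\omega \circ \omega$ be the matrix with entries $\ip{\iota_{e_i} \omega}{\iota_{e_j} \omega}$. It is positive semidefinite, its trace is $r\, |\omega|^2$, and
\begin{equation} \label{10}
\omega \circ \omega + (\ast \omega) \circ (\ast \omega) = |\omega|^2\, I.
\end{equation}
Define the trace-free matrix
\[
T_\omega = |\omega|^{n/r - 2} \left(\omega \circ \omega - \frac{r}{n}\, |\omega|^2\, I\right), \qquad T_0 = 0.
\]
For a metric $I + h$ with $|h| \le 1/2$ we have $|\omega|_{I+h}^2 = |\omega|^2 - \ip{\omega \circ \omega}{h} + O(|h|^2\, |\omega|^2)$, and therefore
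\begin{equation} \label{11}
|\omega|_{I+h}^{n/r}\, \sqrt{\det (I + h)} = |\omega|^{n/r} - \frac{n}{2r} \ip{T_\omega}{h} + O\big(|h|^2\, |\omega|^{n/r}\big).
\end{equation}
Fix an extremal pair $(B,C)$ on $\Sp^n$, which exists by Proposition \ref{Proposition 1}. Its stress tensor in a stereographic chart is $T = T_B + T_C \in L^1(\R^n)$.

\begin{lemma} \label{Lemma 2}
The tensor $T$ is divergence-free. If $n$ and $k$ are as in Theorem \ref{Theorem 2}, then $T \ne 0$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of a vector field $X \in C^\infty_0(\R^n,\R^n)$. Pushing $(B,C)$ forward by $\phi_t$ does not change $L$. The norms of the new pair are those of $(B,C)$ in the metric $I + t\, (DX + DX^\top) + O(t^2)$. By \eqref{11}, their product is
\[
1 - t \int_{\R^n} \ip{T}{DX} dy + O(t^2).
\]
It is at least $1$ by extremality, so the integral vanishes.

For the second assertion we use the following fact. If $\omega$ is a $2$-form, then $\omega \circ \omega$ is minus the square of a skew-symmetric matrix, so its nonzero eigenvalues have even multiplicity.

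Let $k = 1$ and consider a point where $C \ne 0$. Then $v = \ast C$ is a nonzero $1$-form. If $T = 0$ at this point, then by \eqref{10}
\[
a\, B \circ B = a'\, v \otimes v + \tau I
\]
with $a \ge 0$ and $a' > 0$. Restricting to $v^\perp$ shows that $\tau \ge 0$. So $a'\, |v|^2 + \tau$ is a simple positive eigenvalue of $a\, B \circ B$, which is impossible. For $k = n - 2$, interchange $B$ and $C$.

Let $(n,k) = (5,2)$ and again consider a point where $C \ne 0$. Now $\omega = \ast B$ and $\omega' = \ast C$ are $2$-forms, and $T = 0$ gives
\[
a\, \omega \circ \omega + a'\, \omega' \circ \omega' = \tau I
\]
with $a \ge 0$ and $a', \tau > 0$. The $\tau$-eigenspace of $a'\, \omega' \circ \omega'$ is then the kernel of $a\, \omega \circ \omega$. The former has even dimension and the latter has odd dimension, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 2}]
Let $w = |B|^q + |C|^s$. By Lemma \ref{Lemma 2}, Theorem \ref{Theorem 5} applies to $T$. Choose one of the points $y_0$ that it provides at which the maximal function of $w$ is finite. After a translation, $y_0 = 0$ and
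\begin{equation} \label{12}
\int_{D_\rho} w\, dy = O(\rho^n).
\end{equation}
We now pass to the stereographic chart $z = y/|y|^2$, and write $w(z)$ and $T(z)$ for the density and the stress tensor computed in that chart. By \eqref{12} and since $n \ge 4$,
\begin{equation} \label{13}
\int_{|z| > t} w\, dz = O(t^{-n}), \qquad \int_{|z| > t} |z|^2\, w\, dz = O(t^{2-n}), \qquad \int_{\R^n} |z|^3\, w\, dz < \infty.
\end{equation}
The differential of the inversion is a multiple of the reflection $U$ in the hyperplane $z^\perp$, so $T(z)\, dz = U\, T(y)\, U\, dy$. Since $Q^W(z)\, z = 0$, we have $U\, Q^W(z)\, U = Q^W(z) = Q^W(y)/|y|^4$. Hence
\begin{equation} \label{14}
\int_{\R^n} \ip{T(z)}{Q^W(z)} dz = \Psi_W(0) \quad \forall W \in \W.
\end{equation}

Since $n \ge 4$ and $g$ is not locally conformally flat, its Weyl tensor is nonzero at some $x_0 \in M$. After a conformal change, the Ricci tensor vanishes at $x_0$ (see Lee and Parker \cite{LP}). In normal coordinates at $x_0$ we then have
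\[
g(x) = I + Q^W(x) + O(|x|^3)
\]
with $W \in \W \setminus \set{0}$. An orthogonal change of coordinates replaces $W$ by any given element of its orbit, so we may assume that $\Psi_W(0) > 0$. Fix $\delta > 0$ such that the coordinates are defined and $|g - I| \le 1/2$ for $|x| < 2 \delta$.

Apply Lemma \ref{Lemma 1} in the $y$-chart with $b = 0$, $c = 0$, and small $\rho$. The resulting pair $(\widetilde{B},\widetilde{C})$ has primitives supported in $\set{|z| \le 2/\rho}$ and agrees with $(B,C)$ for $|z| < 1/(2 \rho)$. By \eqref{12} and \eqref{5},
\begin{equation} \label{15}
\int_{|z| \ge 1/(2 \rho)} \big(|\widetilde{B}|^q + |\widetilde{C}|^s\big)\, dz = O(\rho^n), \qquad L(\widetilde{B},\widetilde{C}) = K_0 + O(\rho^{n+1}).
\end{equation}
Let $\eps = \delta \rho/2$. Transfer the primitives to $M$ by $x = \eps z$ and extend them by zero. Their differentials form a pair $(B_\eps,C_\eps)$ on $M$ with the same value of $L$. Its norms are those of $(\widetilde{B},\widetilde{C})$ in the metric $I + h$, where
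\[
h(z) = \eps^2\, Q^W(z) + O(\eps^3\, |z|^3), \qquad |h(z)|^2 = O(\eps^3\, |z|^3) \quad \text{for } \eps\, |z| \le \delta.
\]
By \eqref{11}, \eqref{13}, and \eqref{15},
\begin{align*}
\norm[q]{B_\eps}^q & = 1 - \frac{q\, \eps^2}{2} \int_{\R^n} \ip{T_B}{Q^W} dz + O(\eps^3),\\[5pt]
\norm[s]{C_\eps}^s & = 1 - \frac{s\, \eps^2}{2} \int_{\R^n} \ip{T_C}{Q^W} dz + O(\eps^3).
\end{align*}
Together with \eqref{14} and \eqref{15}, this gives
\[
K \ge \frac{L(B_\eps,C_\eps)}{\norm[q]{B_\eps} \norm[s]{C_\eps}} = K_0 \left(1 + \frac{\eps^2}{2}\, \Psi_W(0) + O(\eps^3)\right) > K_0
\]
for small $\eps$. This is \eqref{3}, and the remaining assertions follow from Proposition \ref{Proposition 1}.
\end{proof}

\begin{remark} \label{Remark 1}
The restriction on $k$ was used only to show that $T \ne 0$. So Theorem \ref{Theorem 2} holds in any degree for which some extremal pair on $\Sp^n$ has a nonzero stress tensor. A pointwise argument cannot prove this in all degrees. For example, on $\R^6$ both the real part of the complex volume form and the square of the K\"{a}hler form have $T_\omega = 0$.
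\end{remark}

\section{Proofs of Theorems \ref{Theorem 3} and \ref{Theorem 4}}

Here $n = 4$ and $k = 1$, so a pair consists of a $2$-form in $L^2$ and a $3$-form in $L^{4/3}$. In view of Theorem \ref{Theorem 2}, we assume until the end of the proof of Theorem \ref{Theorem 3} that $(M,g)$ is locally conformally flat, is not conformal to $\Sp^4$, and has $b_2(M) = 0$.

Fix $x_0 \in M$. Inverting a conformally flat chart at $x_0$, we give $X = M \setminus \set{x_0}$ a conformal metric for which the complement of a compact set $X_1$ is the Euclidean region $\set{y \in \R^4 : |y| > 1}$ with its standard orientation. For $t > 1$, let $X_t = X_1 \cup \set{1 < |y| \le t}$. Let $\chi$ be a smooth function that vanishes near $X_1$ and equals $1$ outside $X_2$.

For a constant $r$-form $\omega$ on $\R^4$, put $\omega^0 = d(\chi\, \pi_\omega)$. An \emph{extension} of $\omega$ is a form $\omega' = \omega^0 + d\gamma$, where $\gamma$ is smooth with compact support in $X$. Its \emph{defect} is
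\[
e(\omega') = \int_{X_t} |\omega'|^{4/r} - |\omega|^{4/r}\, |D_t|,
\]
which is independent of $t$ for large $t$. For extensions whose degrees add up to $4$, the Stokes theorem gives
\begin{equation} \label{16}
\int_{X_t} \omega_1' \wedge \cdots \wedge \omega_m' = \int_{D_t} \omega_1 \wedge \cdots \wedge \omega_m \quad \text{for large } t.
\end{equation}

\begin{lemma} \label{Lemma 3}
For every $\eps > 0$, there is a linear map $b \mapsto b'$ that assigns an extension to each constant $2$-form and for which the quadratic form $b \mapsto e(b')$ has trace less than $\eps$.
\end{lemma}

\begin{proof}
The space $\Lambda^2 \R^4$ has an orthonormal basis of self-dual and anti-self-dual forms. It suffices to extend each of these with arbitrarily small defect. Let $b$ be self-dual; the other case is symmetric. Denote the anti-self-dual part by a superscript minus. Since $|b'|^2 = \ast (b' \wedge b') + 2\, |(b')^-|^2$, \eqref{16} gives
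\[
e(b') = 2 \int_X |(b')^-|^2.
\]
The form $(b^0)^-$ has compact support in $X$, so it is smooth on $M$. As $b_2(M) = 0$, its Hodge decomposition is $d\gamma_1 + \ast d\gamma_2$. Taking anti-self-dual parts gives $(b^0 + d\gamma)^- = 0$, where $\gamma = \gamma_2 - \gamma_1$ is smooth on $M$. Cutting $\gamma$ off near $x_0$ changes $d\gamma$ arbitrarily little in the conformally invariant $L^2$-norm, and produces the desired extension.
\end{proof}

The next lemma is our positive mass inequality. Its proof uses $4$-harmonic coordinates (compare Liimatainen and Salo \cite{LS}). It bounds their energy from below by the determinant, as in the translation method for composite materials (see Milton \cite{Mi}).

\begin{lemma} \label{Lemma 4}
The forms $c_i = \ast dy_i$, $i = 1,\dots,4$, have extensions $c_i'$ with $\sum_i e(c_i') < 0$.
\end{lemma}

\begin{proof}
For a $1$-form $\theta$ and a $3$-form $c$, set
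\[
Y(\theta,c) = |\theta|^4 - 4 \ast (\theta \wedge c) + 3\, |c|^{4/3}.
\]
By Young's inequality $Y \ge 0$, with equality when $c = |\theta|^2 \ast \theta$. Let $V$ be the reflexive Banach space of closed $1$-forms in $L^2(X) \cap L^4(X)$, let $\theta_i^0 = d(\chi\, y_i)$, and put
\[
J_i(\eta) = \int_X Y(\theta_i^0 + \eta,c_i^0), \quad \eta \in V.
\]
Outside $X_2$ the integrand is $2\, |\eta|^2 + (2 \ip{dy_i}{\eta} + |\eta|^2)^2$, which is comparable to $|\eta|^2 + |\eta|^4$. So $J_i$ is convex, $C^1$, and coercive. Let $\eta_i$ be a minimizer and set $\theta_i = \theta_i^0 + \eta_i$.

\emph{Step 1: $c_i$ has extensions $c'$ with $3\, e(c')$ arbitrarily close to $3\, e(c_i^0) - J_i(\eta_i)$.} The form $\psi = |\theta_i|^2 \ast \theta_i - c_i^0$ belongs to $L^2 + L^{4/3}$, and the Euler equation says that $\int_X \eta \wedge \psi = 0$ for all $\eta \in V$. The dual of $L^2 + L^{4/3}$ is $L^2 \cap L^4$, and $V$ is the annihilator of the forms $d\gamma$ with $\gamma$ a smooth compactly supported $2$-form. By the Hahn-Banach theorem there are such forms $\gamma_j$ with
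\[
w_j := d\gamma_j - \psi \to 0 \quad \text{in } L^2 + L^{4/3}.
\]
Since $\theta_i$ is closed, $\int_X \theta_i \wedge d\gamma_j = 0$, so
\[
\int_X Y(\theta_i,c_i^0 + d\gamma_j) = J_i(\eta_i) + 3\, e(c_i^0 + d\gamma_j) - 3\, e(c_i^0).
\]
The integrand on the left is the first-order Taylor remainder of $3\, |\cdot|^{4/3}$ at $|\theta_i|^2 \ast \theta_i$ with increment $w_j$. Hence it is $O(|w_j|^{4/3})$ everywhere, and $O(\min \set{|w_j|^2,|w_j|^{4/3}})$ where $|\theta_i| \ge 1/2$. The set $\set{|\theta_i| < 1/2}$ has finite measure since $\eta_i \in L^2$. So the integral tends to zero, which proves the claim.

\emph{Step 2: We have}
\begin{equation} \label{17}
\sum_i \big(J_i(\eta_i) - 3\, e(c_i^0)\big) = \int_X \Big(\sum_i |\theta_i|^4 - 4 \ast (\theta_1 \wedge \cdots \wedge \theta_4)\Big).
\end{equation}
We prove this for arbitrary $\eta_1,\dots,\eta_4 \in V$. Outside $X_2$, the integrand on the right is a polynomial of degree four in the $\eta_i$ with no constant or linear terms. So both sides are continuous on $V^4$.

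Smooth closed forms with compact support are dense in $V$. Indeed, on the simply connected end we can write $\eta \in V$ as $d\varphi$. For $|y| > t$ replace it by $d(\zeta_t\, (\varphi - m_t))$, where $m_t$ is the mean of $\varphi$ on $\set{t < |y| < 2t}$, and $\zeta_t$ goes from $1$ to $0$ across this annulus with $|d\zeta_t| \le 2/t$. By the Poincar\'{e} inequalities in $L^2$ and $L^4$, the resulting closed forms converge to $\eta$ as $t \to \infty$. By the Hodge decomposition on $M$, each of them is the sum of a smooth closed form and the differential of a $W^{1,4}$-function. Both summands may be taken to vanish near $x_0$, since closed forms are locally exact. It then suffices to smooth the function.

So let the $\eta_i$ be smooth with compact support, and let $t$ be large. The product of an exact form and a compactly supported closed form has integral zero. With \eqref{16}, this gives
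\[
\int_{X_t} \theta_i \wedge c_i^0 = |D_t|, \qquad \int_{X_t} \theta_1 \wedge \cdots \wedge \theta_4 = |D_t| + \int_M \eta_1 \wedge \cdots \wedge \eta_4.
\]
The last integral vanishes, because $\eta_1 \wedge \eta_2$ is exact on $M$ when $b_2(M) = 0$. The first identity gives $J_i(\eta_i) - 3\, e(c_i^0) = \int_{X_t} |\theta_i|^4 - |D_t|$. Summing over $i$ and using the second identity yields \eqref{17}.

\emph{Step 3: The right-hand side of \eqref{17} is positive.} By the Hadamard and arithmetic-geometric mean inequalities,
\[
\ast (\theta_1 \wedge \cdots \wedge \theta_4) \le \prod_i |\theta_i| \le \frac{1}{4} \sum_i |\theta_i|^4.
\]
Suppose that equality holds a.e. Then a.e.\ the $\theta_i$ are orthogonal, have equal lengths, and have nonnegative determinant. In a conformally flat oriented coordinate ball we can write $\theta_i = du_i$, and $u = (u_1,\dots,u_4)$ is a weakly conformal $W^{1,4}$-map with nonnegative Jacobian. By Reshetnyak's form of the Liouville theorem \cite{Re}, such a map is constant or the restriction of a M\"{o}bius transformation. The same alternative holds in all charts since $X$ is connected, and the first is excluded since $\eta_i \in L^2$. Hence $\widehat{g} = \sum_i \theta_i^2$ is a smooth flat metric on $X$ conformal to $g$.

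On the end, $u$ is a single M\"{o}bius transformation with $Du - I \in L^2$, so it is a translation. Thus $\widehat{g}$ is the Euclidean metric on $\set{|y| > 1}$. In particular, it is complete, and the universal cover of $(X,\widehat{g})$ is $\R^4$. The end is simply connected, and each of its lifts is the exterior of a unit ball. No two such sets are disjoint, so the cover is trivial. Therefore $u$ extends to an isometry of $(X,\widehat{g})$ onto $\R^4$. Being a translation on the end, it extends further to a conformal diffeomorphism of $M$ onto $\Sp^4$, contrary to our assumption.

The lemma follows from Steps 1--3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 3}]
Let $(B,C)$ be an extremal pair on $\Sp^4$. By the Lebesgue differentiation theorem, after a translation there are constant forms $b$ and $c \ne 0$ such that
\begin{equation} \label{18}
\int_{D_\rho} \big(|B - b|^2 + |C - c|^{4/3}\big)\, dy = o(\rho^4) \quad \text{as } \rho \to 0.
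\end{equation}
After a rotation, $c = \kappa\, c_1$ with $\kappa > 0$.

Let $G$ be the group of signed permutation matrices of order four. For $R \in G$ we have $R^\ast c = \pm \kappa\, c_i$, and each index $i$ occurs equally often. Extend $R^\ast c$ by $\pm \kappa\, c_i'$, with $c_i'$ as in Lemma \ref{Lemma 4}. The average of these defects over $G$ is
\[
\frac{\kappa^{4/3}}{4} \sum_i e(c_i') < 0.
\]
The average of $R^\ast b \otimes R^\ast b$ is $|b|^2/6$ times the identity of $\Lambda^2 \R^4$. Indeed, in the basis $dy_i \wedge dy_j$ the sign changes remove the off-diagonal entries and the permutations equalize the diagonal ones. So, with the extensions of Lemma \ref{Lemma 3}, the average defect of $R^\ast b$ is at most $\eps\, |b|^2/6$. Take $\eps$ small and replace $(B,C)$ by its pull-back under a suitable $R \in G$. We may then assume that $b$ and $c$ in \eqref{18} have extensions $b' = b^0 + d\gamma_b$ and $c' = c^0 + d\gamma_c$ with
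\[
m := \frac{1}{2}\, e(b') + \frac{3}{4}\, e(c') < 0.
\]

Fix $t > 2$ such that $\gamma_b$ and $\gamma_c$ are supported in $X_t$. Let $(B^\rho,C^\rho)$ be the pull-back of $(B,C)$ under $y \mapsto \rho y$, which is again extremal. By \eqref{18},
\[
\norm[L^2(D_{8t})]{B^\rho - \rho^2\, b} = o(\rho^2), \qquad \norm[L^{4/3}(D_{8t})]{C^\rho - \rho^3\, c} = o(\rho^3).
\]
Apply Lemma \ref{Lemma 1} to this pair, with the constant forms $\rho^2\, b$ and $\rho^3\, c$ and the radius $4t$. We obtain a pair $(\widetilde{B},\widetilde{C})$ with primitives equal to $\rho^2\, \pi_b$ and $\rho^3\, \pi_c$ on $D_{2t}$, such that
\[
\big\|\widetilde{B}\big\|_2^2 = 1 + o(\rho^4), \qquad \big\|\widetilde{C}\big\|_{4/3}^{4/3} = 1 + o(\rho^4), \qquad L(\widetilde{B},\widetilde{C}) = K_0 + O(\rho^5).
\]

The set $M \setminus X_t$ is conformally identified with $\set{|y| > t} \cup \set{\infty} \subset \Sp^4$. Keep these primitives there, and on $X_{2t}$ use $\rho^2\, (\chi\, \pi_b + \gamma_b)$ and $\rho^3\, (\chi\, \pi_c + \gamma_c)$. The two definitions agree on the overlap, so their differentials form a pair $(B_\rho,C_\rho)$ on $M$. By the definition of the defect,
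\[
\norm[2]{B_\rho}^2 = 1 + \rho^4\, e(b') + o(\rho^4), \qquad \norm[4/3]{C_\rho}^{4/3} = 1 + \rho^4\, e(c') + o(\rho^4).
\]
The contributions of $X_t$ to $L(B_\rho,C_\rho)$ and of $D_t$ to $L(\widetilde{B},\widetilde{C})$ are both $O(\rho^5)$, so $L(B_\rho,C_\rho) = K_0 + O(\rho^5)$. Therefore
\[
K \ge K_0\, \big(1 - m\, \rho^4 + o(\rho^4)\big) > K_0
\]
for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem 4}]
We first check that $\Lambda(M,g) = S_1(M,g)^2$ on every closed oriented four-manifold. By \eqref{4} and the H\"{o}lder inequality,
\begin{equation} \label{19}
\lambda_1(fg) \norm[2]{f} \ge S_1(M,g)^2
\end{equation}
for all generalized metrics; this is the lower bound of \cite{J1}. For the opposite inequality, let $(d\alpha,C)$ be a smooth pair with $L(d\alpha,C) > 0$ and take $f = (|C|^2 + \eps)^{1/3}$. For every closed $\gamma$,
\[
L(d\alpha,C)^2 \le \int_M f\, |\alpha - \gamma|^2\, dv_g \int_M f^{-1}\, |C|^2\, dv_g.
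\]
Hence
\[
\Lambda(M,g) \le \frac{\norm[2]{d\alpha}^2 \norm[2]{f}}{L(d\alpha,C)^2} \int_M f^{-1}\, |C|^2\, dv_g \to \frac{\norm[2]{d\alpha}^2 \norm[4/3]{C}^2}{L(d\alpha,C)^2} \quad \text{as } \eps \to 0.
\]
Smooth pairs are dense, so $\Lambda(M,g) = S_1(M,g)^2$ by \eqref{6} and \eqref{19}.

The strict inequality now follows from Theorems \ref{Theorem 2} and \ref{Theorem 3}. By Proposition \ref{Proposition 1}, the infimum in \eqref{2} is attained at some $\alpha$. We may take $\alpha$ to have the least $L^4$-norm among the primitives of $d\alpha$. Then $\int_M |\alpha|^2 \ip{\alpha}{\gamma} dv_g = 0$ for all closed $\gamma \in L^4$. So for $f = |\alpha|^2$ the denominator in \eqref{4} at $\alpha$ is $\norm[4]{\alpha}^4$, and
\[
\lambda_1(fg) \norm[2]{f} \le \frac{\norm[2]{d\alpha}^2}{\norm[4]{\alpha}^2} = S_1(M,g)^2.
\]
By \eqref{19}, the generalized metric $|\alpha|^2\, g$ is a minimizer.
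\end{proof}

\end{document}
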